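\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{DET}{Assumption DET}
\newtheorem*{TAIL}{Assumption TAIL}
\newtheorem*{INS}{Assumption INS}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{x^\star}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\mathsf T}

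\begin{document}

\title{Sharp transition rates for metastable maps\\ with non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study maps of $\R^d$ with several stable fixed points, perturbed by weak additive noise whose log-density is regularly varying at infinity with index $\alpha>1$. For transitions with a unique nondegenerate optimal path through a saddle, we determine the transition probabilities of the reduced finite chain up to a factor $1+o(1)$. They have the form $\e^{-S}/\sqrt{cS}$, where $S$ is the quasipotential built from the Cram\'er transform of the noise, and $c$ is given by a Fredholm determinant. For Weibull-type noise of intensity $\sigma$, the prefactor of the Arrhenius law is of order $\exp\{(\chi+o(1))\log^2\sigma\}$, with explicit $\chi$. This establishes, in every dimension, a phenomenon predicted by Reimann and Lootens in dimension one. We also prove that, in this class of noises, the classical Eyring--Kramers law characterises the Gaussian distribution.
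\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/} 60J05, 60F10 (primary), 37H05, 60E10 (secondary).}

\section{Introduction and informal statement of results}

Let $\Pi$ be a map of $\R^d$ with stable fixed points $\xs_1,\dots,\xs_N$, and let
\begin{equation}\label{eq:chain}
X_{n+1}=\Pi(X_n)+\sigma\xi_{n+1}\;,
\end{equation}
where the $\xi_n$ are independent copies of a centred random vector $\xi$. For small $\sigma$, this chain rests near one of the $\xs_i$ for a long time before it jumps to another one. Berglund~\cite{Ber} proved that, under large-deviation, recurrence and positivity conditions, such chains stay close for all times to a chain with $N$ states. The entries of the reduced transition matrix are hitting probabilities from quasistationary distributions. They are identified in~\cite{Ber} up to logarithmic equivalence, and their sharp asymptotics is left as an open problem.

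For diffusions, the corresponding problem is answered by the Eyring--Kramers law: a transition rate is equivalent to a constant, times a power of $\sigma$, times an Arrhenius factor. In discrete time the noise has no reason to be Gaussian, and it is not clear what the answer should look like. Reimann and Lootens~\cite{RL} argued in 1996 that for one-dimensional maps, and noise with density proportional to $\e^{-|\xi|^\alpha}$, $\alpha>1$, the prefactor varies faster than any power of $\sigma$ unless $\alpha=2$. The aim of this work is to find and prove the general law.

\paragraph*{Main results.}
We make three assumptions, which are stated precisely in Section~\ref{sec:setup}.
\begin{enumerate}
\item \textbf{Dynamics:} The recurrent dynamics of $\Pi$ consists of finitely many hyperbolic fixed points.
\item \textbf{Tails:} Outside a ball, $\xi$ has a density $\e^{-h}$, where $h$ is asymptotically convex and regularly varying of index $\alpha>1$. Inside the ball, the law is arbitrary.
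\item \textbf{Optimal path:} The cheapest way from $\xs_i$ to $\xs_j$ climbs to a saddle of index one, along a unique nondegenerate path.
\end{enumerate}
We assume neither reversibility nor smoothness of the quasipotential.

Let $\Lambda^*$ be the Legendre transform of $\Lambda(\theta)=\log\EE[\e^{\theta\cdot\xi}]$. We define the \emph{Cram\'er quasipotential} by
\begin{equation}\label{eq:S}
S_\sigma(i,j)=\inf\biggl\{\sum_{k=1}^n\Lambda^*\biggl(\frac{x_k-\Pi(x_{k-1})}{\sigma}\biggr)\colon n\ge1,\ x_0=\xs_i,\ x_n=\xs_j\biggr\}\;.
\end{equation}

\begin{theorem}[Theorem~\ref{thm:main}]
The rate of transitions from $\xs_i$ to $\xs_j$ is equivalent, as $\sigma\to0$, to
\begin{equation}\label{eq:r}
r_{ij}(\sigma)=\frac{\e^{-S_\sigma(i,j)}}{\sqrt{2\pi\beta\cD\,S_\sigma(i,j)}}\;,\qquad \beta=\frac{\alpha}{\alpha-1}\;,
\end{equation}
where $\cD$ is the Fredholm determinant of the second variation along the optimal path.
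\end{theorem}

The quantity $S_\sigma$ is equivalent to the usual large-deviation exponent, but their difference is unbounded in general. The optimal path uses kicks of all sizes, which decrease geometrically at both ends. The number of kicks lying in the tail of the noise is of order $|\log\sigma|$, and each of them contributes its own Laplace factor. The next ones feel the bulk of the law. The Cram\'er transform accounts for all these contributions exactly. For a density proportional to $\e^{-|\xi|^\alpha}$, we obtain (Corollary~\ref{cor:weibull})
\[
\log r_{ij}(\sigma)=-\frac{H}{\sigma^\alpha}+\biggl[\frac{d(\alpha-1)(2-\alpha)}{4}\Bigl(\frac1{|\log\bar\lambda|}+\frac1{\log\mu}\Bigr)+o(1)\biggr]\log^2\sigma\;.
\]
Here $H$ is the barrier height, $\bar\lambda$ is the modulus of a multiplier of $\xs_i$, and $\mu$ is the unstable multiplier of the saddle. Our second result shows that a deviation from the classical law cannot be avoided, even if the tails are exactly Gaussian.

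\begin{theorem}[Theorem~\ref{thm:gauss}]
The rates are equivalent to expressions $C\sigma^b\e^{-H/\sigma^a}$ for all maps satisfying the assumptions if, and only if, $\xi$ is Gaussian.
\end{theorem}

\paragraph*{Related results.}
Logarithmic asymptotics go back to Freidlin and Wentzell~\cite{FW}, and to Kifer~\cite{Kif} in discrete time. Spectral and reduction results for continuous-space chains are found in~\cite{BB,Ber,MV}. For diffusions, the Eyring--Kramers law was proved by Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK} in the reversible case, and in~\cite{LMS,LS} for non-reversible drifts with a Gibbs invariant measure. The general formula predicted by Bouchet and Reygner~\cite{BR} was recently proved by Nectoux~\cite{Nec} for drifts admitting a smooth transverse decomposition. These sharp results all concern Gaussian noise.

For maps, prefactors have been derived at a physical level of rigour. The one-dimensional Gaussian case is treated in~\cite{RT,DG}. The closest earlier work is~\cite{RL}, to which the discovery of anomalous prefactors is due. Actions built from the cumulant generating function are used for L\'evy noise in~\cite{BS,PS}.

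Our proof draws on several known ideas. Exponential tilting with a local limit theorem is the method of Bahadur and Rao~\cite{BRa}. Tails of \emph{linear} combinations of light-tailed variables were analysed in~\cite{Roo,BKR,KL}. Determinants on the tangent space of a constraint appear in~\cite{Bre,STGS}. The overshoot of Section~\ref{ssec:over} is a version of Lin's method~\cite{Lin}. The new difficulty is to control a nonlinear functional of infinitely many tilted variables, which are not all close to Gaussian, and whose rescaled variances are unbounded when $\alpha>2$.

\paragraph*{Structure of the paper.}
The assumptions are in Section~\ref{sec:setup}, the main results in Section~\ref{sec:main}, and their applications in Section~\ref{sec:appl}. The deterministic part of the proof is in Section~\ref{sec:det}, and the probabilistic part in Section~\ref{sec:prob}. The remaining proofs are in the appendices.

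\section{Set-up and assumptions}\label{sec:setup}

We write $\cB(x,\rho)$ for open balls, and $a\sim b$ if $a/b\to1$ as $\sigma\to0$. Constants $c,C>0$ may change from line to line.

\subsection{Deterministic dynamics}

\begin{DET}
The map $\Pi\colon\R^d\to\R^d$ is of class $C^2$ and has bounded image. Its chain recurrent set is a finite set $F$ of hyperbolic fixed points. The sinks among them are $\xs_1,\dots,\xs_N$, with $N\ge2$.
\end{DET}

The bound on the image only serves to control excursions to infinity. We choose closed neighbourhoods $B_l$ of the $\xs_l$, such that $\Pi(B_l)\subset\operatorname{int}B_l$. Their diameters are bounded by a small $\delta_0$, independent of $\sigma$. We set $\cM=\bigcup_lB_l$.

\subsection{Tails of the noise}

\begin{TAIL}
The vector $\xi$ is centred. Outside some ball, its law has a density $\e^{-h}$ with $h\in C^2$. There is a continuous function $g>0$, regularly varying of index $\alpha>1$, such that
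\[
h(t\,\cdot)/g(t)\to h_0\quad\text{in }C^2_{\rm loc}(\R^d\setminus\{0\})\text{ as }t\to\infty\;,
\]
and $\nabla^2h_0$ is positive definite on $\R^d\setminus\{0\}$.
\end{TAIL}

With $h_0(0)=0$, the function $h_0$ is $C^1$, strictly convex and positively homogeneous of degree $\alpha$. Its Legendre transform $L_0=h_0^*$ is homogeneous of degree $\beta=\alpha/(\alpha-1)$. We put
\[
\eps=\frac1{g(1/\sigma)}\;,\qquad L_\eps(p)=\eps\Lambda(\sigma p/\eps)\;,\qquad\text{so that}\quad L^*_\eps(\eta)=\eps\Lambda^*(\eta/\sigma)\;.
\]
The \emph{$p$-tilted law} has density $\e^{(p\cdot\eta-L_\eps(p))/\eps}$ with respect to the law of $\eta=\sigma\xi$. Its mean is $\nabla L_\eps(p)$ and its covariance is $\eps\nabla^2L_\eps(p)$. The following lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:noise}
The following holds as $\sigma\to0$.
\begin{enumerate}
\item[(i)] We have $L_\eps\to L_0$ and $L_\eps^*\to h_0$ in $C^1_{\rm loc}(\R^d)$. The vector $\sigma\xi$ satisfies a large-deviation principle with speed $1/\eps$ and rate function $h_0$.
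\item[(ii)] Let $p^\eps\to p\ne0$ and $\Sigma=\nabla^2L_0(p)$. Let $\eta$ have the $p^\eps$-tilted law, and set $Z=(\eta-\nabla L_\eps(p^\eps))/\sqrt\eps$. For each $a>0$ there is $\delta>0$ such that, on $\{|Z|\le\delta/\sqrt\eps\}$, the law of $Z$ has a density bounded by $C\e^{-(1-a)Z\cdot\Sigma^{-1}Z/2}$. This density converges locally uniformly to that of $\mathcal N(0,\Sigma)$.
\item[(iii)] If $\max\{0,2-\beta\}<\kappa<1$, then $\|\nabla^2L_\eps(p)\|\le C|p|^{-\kappa}$ for $p$ in any bounded set.
\end{enumerate}
\end{lemma}

\subsection{Instantons}

A \emph{path} is a finite or infinite sequence $x=(x_k)$ in $\R^d$. Its \emph{kicks} and its \emph{action} are
\[
\eta_k=x_k-\Pi(x_{k-1})\;,\qquad I(x)=\sum_kh_0(\eta_k)\;.
\]
Let $V(a,b)$ be the infimum of $I$ over finite paths from $a$ to $b$, and let $H(i,j)=V(\xs_i,\xs_j)$. We fix $i\neq j$ and write $H=H(i,j)>0$.

If $\eta_k\to0$ as $k\to\pm\infty$, then $x_k$ converges to fixed points $x_{\pm\infty}$. Indeed, its accumulation points are chain recurrent, so they lie in $F$, and then $x_{k+1}-x_k\to0$. An \emph{instanton} is a non-constant path $(x_k)_{k\in\Z}$ of finite action such that
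\[
x_{-\infty}=\xs_i\;,\qquad I(x)+V(x_{+\infty},\xs_j)=H\;.
\]
Instantons exist, by Lemma~\ref{lem:compact} below. Varying one point shows that their momenta $p_k=\nabla h_0(\eta_k)$ satisfy
\begin{equation}\label{eq:adj}
p_k=D\Pi(x_k)^\tr p_{k+1}\;.
\end{equation}
An instanton cannot end at a sink, since every bounded solution of~\eqref{eq:adj} would then vanish.

\begin{INS}
There is only one instanton $\bar x$, up to shifts of time. Denote its kicks and momenta by $\bar\eta_k$ and $\bar p_k$, and set $A_k=D\Pi(\bar x_k)$. The following holds.
\begin{enumerate}
\item[(a)] The point $z=\bar x_{+\infty}$ has exactly one multiplier $\mu$ outside the unit disc, and $\mu>1$. Each branch of its unstable manifold lies in the basin of a sink, and one of them lies in the basin of $\xs_j$.
\item[(b)] The matrices $A_k$ and $D\Pi(\xs_i)$ are invertible.
\item[(c)] Let $\lambda$ be the spectral radius of $D\Pi(\xs_i)$, and $\bar\lambda=\lim_{k\to\infty}|\bar p_{-k}|^{1/k}$. Then $\lambda<\bar\lambda^{2-\beta}$.
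\item[(d)] The second variation $|\zeta|_\Sigma^2-q(\zeta)$, defined below, is positive on $\cH\setminus\{0\}$.
\end{enumerate}
\end{INS}

By (a), $I(\bar x)=H$. By (b), no $\bar p_k$ vanishes. Hence $\bar x$ contains no fixed point, since otherwise one could insert a step without kick and obtain another instanton. The limit $\bar\lambda$ exists and is the modulus of an eigenvalue of $D\Pi(\xs_i)$, by Perron's theorem on linear recursions with convergent coefficients~\cite{Pit}. Condition (c) is automatic if $\alpha\le2$. It also holds if $\bar\lambda=\lambda$, in particular if $d=1$.

To define the second variation, let $\Sigma_k=\nabla^2h_0(\bar\eta_k)^{-1}=\nabla^2L_0(\bar p_k)$. For a sequence $\zeta=(\zeta_k)_{k\in\Z}$ we write
\[
|\zeta|_\Sigma^2=\sum_k\zeta_k\cdot\Sigma_k^{-1}\zeta_k\;,\qquad \bar p\cdot\zeta=\sum_k\bar p_k\cdot\zeta_k\;,\qquad \cH=\{\zeta\colon|\zeta|_\Sigma<\infty,\ \bar p\cdot\zeta=0\}\;.
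\]
For $\zeta\in\cH$, let $y_k=\sum_{l\le k}A_{k-1}\cdots A_l\zeta_l$ be the linear response of the path, and set
\begin{equation}\label{eq:q}
q(\zeta)=\sum_k\bar p_{k+1}\cdot D^2\Pi(\bar x_k)(y_k,y_k)\;.
\end{equation}
We show in Section~\ref{ssec:over} that, under (a)--(c), these series converge and $q$ is the quadratic form of a trace-class operator $\mathcal Q$ on $\cH$. By (d),
\[
\cD=\det\nolimits_{\cH}(\mathrm{id}-\mathcal Q)\in(0,\infty)\;.
\]
This constant depends on the noise only through $h_0$.

\section{Main results}\label{sec:main}

In this section, and in Sections~\ref{sec:det} and~\ref{sec:prob}, Assumptions DET, TAIL and INS are in force. The first result describes the minimiser in~\eqref{eq:S}.

\begin{proposition}[Cram\'er instanton]\label{prop:inst}
For small $\sigma$, there is a path $x^\eps$ from $\xs_i$ to $z$ whose kicks satisfy $\sum_kL^*_\eps(\eta^\eps_k)=\eps S_\sigma(i,j)$. Its momenta $p^\eps_k=\nabla L^*_\eps(\eta^\eps_k)$ solve~\eqref{eq:adj} along $x^\eps$. As $\sigma\to0$, we have $x^\eps\to\bar x$ and $p^\eps\to\bar p$ uniformly on $\Z$, and $\eps S_\sigma(i,j)\to H$.
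\end{proposition}

Let $\tau$ be the hitting time of $\cM\setminus B_i$, and let $\tau^{+,m}_\cM$ be the time of the $m$th return to $\cM$. The chain observed at the times $\tau^{+,m}_\cM$ is the \emph{trace process}. Let $\mathring\pi$ be any quasistationary distribution of the trace process killed on leaving $B_i$.

\begin{theorem}[Sharp transition rates]\label{thm:main}
Let $\delta_0$ be small enough, and define $r_{ij}(\sigma)$ by~\eqref{eq:r}. Then, uniformly in $x\in B_i$,
\begin{equation}\label{eq:main1}
\frac{\PP^x\{X_\tau\in B_j\}}{\EE^x[\tau]}\sim r_{ij}(\sigma)\;.
\end{equation}
Furthermore, there is $\theta_0>0$ such that, uniformly in $1\le m\le\e^{\theta_0/\eps}$,
\begin{equation}\label{eq:main2}
\PP^{\mathring\pi}\bigl\{X_{\tau^{+,m}_\cM}\in B_j\bigr\}\sim m\,r_{ij}(\sigma)\;.
\end{equation}
\end{theorem}

The left-hand side of~\eqref{eq:main2} is the quantity which gives the entry $P_{ij}$ of the reduced chain in~\cite{Ber}. The transition to $\xs_j$ need not be the most likely one from $\xs_i$. If $N=2$, then~\eqref{eq:main1} says that the mean transition time is equivalent to $1/r_{ij}(\sigma)$.

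\begin{remark}
The theorem does not cover tails with $\alpha\le1$, optimal routes through several saddles, or state-dependent kernels such as random Poincar\'e maps. If $d\ge2$ and $\alpha\ne2$, the condition on $\nabla^2h_0$ also excludes noise with independent coordinates.
\end{remark}

\section{Applications}\label{sec:appl}

The results of this section are proved in Appendix~\ref{app:B}.

\subsection{Weibull-type noise}

\begin{corollary}\label{cor:weibull}
In the setting of Theorem~\ref{thm:main}, let the density of $\xi$ be $A|\xi|^b\e^{-h_0(\xi)}$ outside a ball, where $A>0$, $b\in\R$, and $h_0$ is $C^\infty$ away from $0$. Put $\psi=\Lambda-L_0$. Then
\begin{equation}\label{eq:weib}
r_{ij}(\sigma)\sim\frac{\sigma^{\alpha/2}}{\sqrt{2\pi\beta H\cD}}\exp\biggl\{-\frac H{\sigma^\alpha}+\sum_{k\in\Z}\psi(\sigma^{1-\alpha}\bar p_k)\biggr\}\;.
\end{equation}
The sum equals $(\chi+o(1))\log^2\sigma$, where
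\[
\chi=\frac{\alpha-1}4\bigl(2b+d(2-\alpha)\bigr)\Bigl(\frac1{|\log\bar\lambda|}+\frac1{\log\mu}\Bigr)\;.
\]
If $\bar\lambda$ is a simple eigenvalue of $D\Pi(\xs_i)$, and the only one of that modulus, then
\begin{equation}\label{eq:per}
r_{ij}(\sigma)\sim\Theta_-(\log\sigma)\,\Theta_+(\log\sigma)\,\sigma^\gamma\,\e^{\chi\log^2\sigma}\,\e^{-H/\sigma^\alpha}\;,
\end{equation}
where $\gamma\in\R$, and $\Theta_-,\Theta_+$ are positive continuous functions with periods $|\log\bar\lambda|/(\alpha-1)$ and $(\log\mu)/(\alpha-1)$.
\end{corollary}

For Gaussian noise we have $\psi=0$, so that $r_{ij}(\sigma)\sim\sigma\e^{-H/\sigma^2}/\sqrt{4\pi H\cD}$. Multiplying a Gaussian tail by $|\xi|^b$, $b\neq0$, leaves the large-deviation principle unchanged, but changes the rate by more than any power of $\sigma$. Thus the rate function, which is the input of~\cite{Ber}, does not determine the reduced chain even up to polynomial factors.

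\subsection{A characterisation of the Gaussian law}

\begin{theorem}\label{thm:gauss}
Let $\xi$ satisfy Assumption {\rm TAIL}. The following are equivalent.
\begin{enumerate}
\item[(i)] For every map and pair $(i,j)$ satisfying {\rm DET} and {\rm INS}, there are $C,H',a>0$ and $b\in\R$ such that $r_{ij}(\sigma)\sim C\sigma^b\e^{-H'/\sigma^a}$.
\item[(ii)] The vector $\xi$ is Gaussian.
\end{enumerate}
\end{theorem}

\subsection{Bistable maps}

The next result shows that Assumption INS holds for a dense set of bistable maps.

\begin{proposition}\label{prop:dense}
Let $\Pi$ satisfy {\rm DET}, and be injective with invertible derivative. Assume that $F=\{\xs_i,\xs_j,z\}$, where $z$ has a single unstable multiplier $\mu>1$, and its two unstable branches lie in different basins. If $\alpha>2$, assume also that $\lambda<\lambda_{\min}^{2-\beta}$, where $\lambda_{\min}$ is the smallest modulus of a multiplier of $\xs_i$. Then there is a smooth compactly supported vector field $Y$ such that $\Pi-tY$ satisfies {\rm DET} and {\rm INS} for all small $t>0$.
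\end{proposition}

\section{Proof of Proposition~\ref{prop:inst}}\label{sec:det}

\subsection{Paths of almost minimal action}

A long sample path has a large action, because it receives many small kicks. We therefore work with the quantity $I_R(x)$, defined as the supremum of $\sum h_0(\eta_k)$ over all sets of at most $R$ indices. The next two lemmas do not use Assumption INS.

\begin{lemma}\label{lem:IR}
For every $c>0$ there are $R$ and $\rho>0$ such that, for all $a,b\in F$, every path from $\cB(a,\rho)$ to $\cB(b,\rho)$ satisfies $I_R\ge V(a,b)-c$.
\end{lemma}

\begin{proof}
Let $F_\rho=\bigcup_{a\in F}\cB(a,\rho)$. There is an $n_0$ such that every path made of $n_0$ points outside $F_\rho$ has action larger than $\max_{F\times F}V$. Otherwise, compactness would give an infinite path of finite action avoiding $F_\rho$.

Set $a_0=a$. Given $a_l\neq b$, consider the piece of the path between its last visit to $\cB(a_l,\rho)$ and its next visit to $F_\rho$, which takes place in a ball $\cB(a_{l+1},\rho)$. The $a_l$ are distinct, so we reach $b$ with fewer than $|F|$ pieces. Take $R=|F|n_0$. If one piece has more than $n_0$ steps, we are done. Otherwise,
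\[
I_R\ge\sum_lV(a_l,a_{l+1})-C\rho^\alpha\ge V(a,b)-C\rho^\alpha\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compact}
Let $x^{(n)}$ be paths indexed by $\Z$, which tend to $\xs_i$ at $-\infty$ and visit $B_j$. Assume that $\limsup_nI_R(x^{(n)})\le H$ for every $R$. After shifts of time, a subsequence converges pointwise to an instanton $x$. If $I(x)=H$, then the kicks converge uniformly.
\end{lemma}

\begin{proof}
Let time $0$ be the first exit time from $B_i$. The paths are uniformly bounded for large $n$, so a subsequence has a pointwise limit $x$. It is non-constant, with $I(x)\le H$ and $x_{-\infty}=\xs_i$.

If $x$ visits $B_j$, it has spent an action $H$ by then and has no later kicks, so it is an instanton. Otherwise, fix a large $K$. For large $n$, the point $x^{(n)}_K$ is close to $x_{+\infty}$, and $x^{(n)}$ visits $B_j$ after time $K$. Continue it from that visit without kicks, and apply Lemma~\ref{lem:IR} to the part after $K$. Adding the kicks in $[-K,K]$ and letting $K\to\infty$ gives $I(x)+V(x_{+\infty},\xs_j)\le H$. Thus $x$ is an instanton.

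If the kicks of $x$ in $[-K,K]$ cost more than $H-c$, then each kick of $x^{(n)}$ outside $[-K,K]$ costs at most $c+o(1)$. This proves the last claim.
\end{proof}

Under INS, it follows that for each $\delta>0$ there are $R$ and $c>0$ such that, for every path which tends to $\xs_i$ at $-\infty$ and visits $B_j$,
\begin{equation}\label{eq:local}
I_R(x)\le H+c\quad\Longrightarrow\quad\sup_k|\eta_{m+k}-\bar\eta_k|\le\delta\ \text{ for some }m\in\Z\;.
\end{equation}

\subsection{The overshoot}\label{ssec:over}

By INS(c), we can fix $\kappa$ and $\vartheta_\pm$ such that
\[
\max\{0,2-\beta\}<\kappa<1\;,\qquad\lambda<\vartheta_-<\bar\lambda^\kappa\;,\qquad\mu^{-1}<\vartheta_+<\mu^{-\kappa}\;.
\]
Set $w_k=\vartheta_\pm^{|k|}$ for $\pm k\ge0$. Let $\ell^2_w$ be the sequence space with norm $\|\zeta\|_w^2=\sum_kw_k|\zeta_k|^2$.

We call a family $(x^\eps,p^\eps)$ \emph{admissible} if it solves~\eqref{eq:adj} and converges uniformly to $(\bar x,\bar p)$. For such a family there is $\varrho<1$ such that, for small $\eps$ and all $k$,
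\begin{equation}\label{eq:pbounds}
|p^\eps_k|\le C\varrho^{|k|}w_k\;,\qquad w_k|p^\eps_k|^{-\kappa}\le C\varrho^{|k|}\;.
\end{equation}
To see this, fix a small $c>0$ and use adapted norms. For large $|k|$ and small $\eps$, the matrices in~\eqref{eq:adj} are uniformly close to $D\Pi(\xs_i)^\tr$ or to $D\Pi(z)^\tr$.

For $k<0$, this gives $|p^\eps_k|\le C(\lambda+c)^{|k|}$. Consider the cone on which the spectral components of modulus at least $\bar\lambda$ dominate the others. It is invariant as $k$ decreases. The vector $\bar p_k$ eventually lies in its interior, since otherwise it would decay at a rate smaller than $\bar\lambda$. So does $p^\eps_k$, and hence $|p_k^\eps|\ge C^{-1}(\bar\lambda-c)^{|k|}$.

For large $k>0$, a bounded solution stays in the cone on which the $\mu$-component dominates, since otherwise it would grow exponentially. Hence $C^{-1}(\mu+c)^{-k}\le|p^\eps_k|\le C(\mu-c)^{-k}$. This proves~\eqref{eq:pbounds}.

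We now shift time so that $\bar x_k$ is very close to $z$ for all $k\ge0$, and so that the last index $k_0$ at which $|\bar\eta_k|$ is maximal is negative. Let $v$ be the unstable eigenvector of $D\Pi(z)$, normalised by $\bar p_0\cdot v=1$. For a sequence $y$ and $s\in\R$, define
\[
\cJ(y,s)_k=y_k-A_{k-1}y_{k-1}+sv\one_{k=0}\;.
\]

\begin{lemma}\label{lem:J}
The operator $\cJ$ is an isomorphism from $\ell^2_w\times\R$ to $\ell^2_w$, and from $\ell^\infty\times\R$ to $\ell^\infty$. Its inverse has the form $\cJ^{-1}\zeta=(G\zeta,\bar p\cdot\zeta)$.
\end{lemma}

\begin{proof}
We solve $\cJ(y,s)=\zeta$. Since $\lambda^2<\vartheta_-$, the only solution for $k<0$, in either space, is $y_k=\sum_{l\le k}A_{k-1}\cdots A_l\zeta_l$. It depends boundedly on $\zeta$ by Young's inequality.

For $k\ge0$, first replace $A_k$ by $D\Pi(z)$. The stable component of $y$ is then determined by forward iteration. Since $\mu^{-2}<\vartheta_+$, the unstable component has to be $-\sum_{l>k}\mu^{k-l}\zeta^{\rm u}_l$. The equation at $k=0$ determines $s$. The resulting half-line solution operator for $y$ is bounded in both spaces, independently of the origin of time. A Neumann series therefore treats the true $A_k$.

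Finally, pairing the equation with $\bar p$ and using~\eqref{eq:adj} gives $s=\bar p\cdot\zeta$.
\end{proof}

Taking $y=G\zeta$ in~\eqref{eq:q} extends $q$ to a bounded quadratic form on $\ell^2_w$. Since $\|\Sigma_k\|\le C|\bar p_k|^{-\kappa}$, \eqref{eq:pbounds} gives $\sum_kw_k\|\Sigma_k\|<\infty$. The embedding of $\{|\zeta|_\Sigma<\infty\}$ in $\ell^2_w$ is thus Hilbert--Schmidt, and $\mathcal Q$ is of trace class.

Let $\|\eta-\bar\eta\|_\infty\le\delta$, with $\delta$ small. By Lemma~\ref{lem:J} and Banach's fixed point theorem, there is a unique pair $(\hat x,s)=(\hat x(\eta),s(\eta))$ near $(\bar x,0)$ such that
\begin{equation}\label{eq:lin}
\hat x_k=\Pi(\hat x_{k-1})+\eta_k-sv\one_{k=0}\;,
\end{equation}
and $\|\hat x-\bar x\|_\infty+|s|\le C\delta$. We call $s$ the \emph{overshoot}. Adding $tv$ to $\eta_0$ adds $t$ to $s$, and leaves $\hat x$ unchanged.

\begin{lemma}\label{lem:tube}
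Let $\delta_0$, and then $\delta$, be small. Let $x$ be a path tending to $\xs_i$ at $-\infty$, whose kicks satisfy $\|\eta-\bar\eta\|_\infty\le\delta$, and let $s=s(\eta)$.
\begin{enumerate}
\item[(i)] For $k\le0$, we have $|x_k-\bar x_k|\le C\delta$ and $x_k\notin\cM\setminus B_i$.
\item[(ii)] If $s=0$, then $x=\hat x$. If $s<0$, then $x$ is eventually trapped in some $B_l$, $l\neq j$. In both cases, $x$ never visits $B_j$.
\item[(iii)] If $s>0$, then $x$ enters $B_j$ before time $C|\log s|$, and stays there. For $k\ge0$, it remains at distance larger than $2\delta_0$ from $F\setminus\{z,\xs_j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Pi$ is a contraction near $\xs_i$, we have $x_k=\hat x_k$ for $k<0$, and $x_0=\hat x_0+sv$. This gives (i) and the case $s=0$.

Let $s\ne0$. There are a convex cone $\mathcal C$ around $v$ and a small ball $O$ around $z$, such that $D\Pi$ preserves $\mathcal C$ on $O$ and uniformly expands the $v$-component of its vectors. By our choice of origin, $\bar x_k$ lies well inside $O$ for $k\geq0$. The difference $x_k-\hat x_k$ thus stays in $\operatorname{sign}(s)\mathcal C$ and grows geometrically, until $x$ leaves $O$ at a time $n\le C\bigl|\log|s|\bigr|$.

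As $\delta\to0$, this time tends to infinity uniformly. Any limit point of the $x_n$ therefore has a backward $\Pi$-orbit in $\overline O$, and lies in $z+\operatorname{sign}(s)\mathcal C$. So it belongs to a fixed compact arc of the unstable branch tangent to $\operatorname{sign}(s)v$. The kicks after time $n$ are uniformly small. Hence $x$ follows that branch for a bounded time, and is then trapped in the corresponding $B_l$.

It remains to see that the branch tangent to $-v$ does not lead to $\xs_j$. For small $t>0$, the path with kicks $\bar\eta-tv\one_{k=0}$ follows this branch, and has action $H-t+o(t)<H$. It cannot reach $B_j$.
\end{proof}

\subsection{The Cram\'er instanton}

\begin{proof}[Proof of Proposition~\ref{prop:inst}]
Let $H_\eps=\eps S_\sigma(i,j)$. This is the quasipotential for the cost $L_\eps^*$, and Lemma~\ref{lem:noise}(i) gives $\limsup H_\eps\le H$. Fix a small $\delta$, and let $\eps$ be small. Take a minimising sequence of paths for $H_\eps$, extended by constants. Their kicks lie in a fixed bounded set, on which $L_\eps^*$ is close to $h_0$. So~\eqref{eq:local} applies, and after shifts their kicks are $\delta$-close to $\bar\eta$.

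Let $x^\eps$ be a pointwise limit of these paths. It has cost at most $H_\eps$, so its kicks tend to $0$. By Lemma~\ref{lem:tube}(i) and (iii), applied to the minimising sequence, $x^\eps$ goes from $\xs_i$ to $z$ or to $\xs_j$. Going from $z$ to $\xs_j$ costs nothing. Hence $x^\eps$ has cost exactly $H_\eps$, it is a minimiser, and its momenta solve~\eqref{eq:adj}. In particular it cannot end at a sink.

Lemma~\ref{lem:tube} now gives $s(\eta^\eps)=0$ and $\|x^\eps-\bar x\|_\infty\le C\delta$. Letting $\delta\to0$ slowly with $\eps$, we obtain an admissible family. Finally,
\[
H_\eps=\sum_k\bigl[p^\eps_k\cdot\eta^\eps_k-L_\eps(p^\eps_k)\bigr]\to\sum_kh_0(\bar\eta_k)=H
\]
by~\eqref{eq:pbounds} and dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:prob}

The kicks of the chain are $\eta_k=\sigma\xi_k$. We extend a finite piece of sample path to a path indexed by $\Z$, by setting it equal to $\xs_i$ in the past and continuing it without kicks in the future.

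\subsection{The probability of one passage}

Let $T=T(\eps)$ be an integer with $T\ge\eps^{-1}$ and $\eps\log T\to0$. For a chain started at time $-T$, consider the event
\begin{equation}\label{eq:E}
E=\bigl\{|\eta_k-\bar\eta_k|\le\delta\text{ for }-T<k\le T\bigr\}\cap\{X_T\in B_j\}\;.
\end{equation}

\begin{proposition}\label{prop:one}
Let $(x^\eps,p^\eps)$ be admissible, with kicks $\eta^\eps$. Put
\[
b_k=\nabla L_\eps(p^\eps_k)-\eta^\eps_k\;,\qquad W_\eps=\sum_k\bigl[p^\eps_k\cdot\eta^\eps_k-L_\eps(p^\eps_k)\bigr]\;,
\]
and assume that $\|b\|_w^2=o(\eps)$. For every sufficiently small $\delta>0$, uniformly in $|x-\xs_i|\le\delta$,
\begin{equation}\label{eq:one}
\PP\{E\mid X_{-T}=x\}\sim\sqrt{\frac{\eps}{2\pi\beta H\cD}}\;\e^{-W_\eps/\eps}\;.
\end{equation}
\end{proposition}

For the family of Proposition~\ref{prop:inst} we have $b=0$, and the right-hand side is equivalent to $r_{ij}(\sigma)$.

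\begin{proof}
We let $x$ depend on $\eps$ in an arbitrary way, which gives the uniformity.

\medskip\noindent\emph{Step 1: change of measure.}
Let $\eta$ be the kicks of the extended path, and $\zeta=\eta-\eta^\eps$. For $k\notin(-T,T]$, the $\zeta_k$ are deterministic and bounded. These indices contribute $O(\e^{-cT})=o(\eps)$ to $\|\zeta\|_w^2$, to $p^\eps\cdot\zeta$ and to $W_\eps$. On $E$, for small $\eps$, we have $\|\eta-\bar\eta\|_\infty\le2\delta$, and $s=s(\eta)>0$ by Lemma~\ref{lem:tube}.

Put $y=\hat x(\eta)-x^\eps$ and
\[
Q=\sum_kp^\eps_{k+1}\cdot\bigl[\Pi(x^\eps_k+y_k)-\Pi(x^\eps_k)-D\Pi(x^\eps_k)y_k\bigr]\;.
\]
Subtract the recursion for $x^\eps$ from~\eqref{eq:lin}, and pair with $p^\eps$. By~\eqref{eq:adj}, the linear terms cancel, so that
\begin{equation}\label{eq:ident}
\gamma_\eps s=p^\eps\cdot\zeta+Q\;,\qquad\gamma_\eps=p^\eps_0\cdot v\to1\;.
\end{equation}
Under $\tilde\PP$, let the $\eta_k$, $-T<k\le T$, be independent with the $p^\eps_k$-tilted laws. Then
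\begin{equation}\label{eq:tilt}
\PP\{E\mid X_{-T}=x\}\sim\e^{-W_\eps/\eps}\,\tilde\EE\bigl[\e^{(Q-\gamma_\eps s)/\eps}\one_E\bigr]\;.
\end{equation}

\medskip\noindent\emph{Step 2: a bound on the exponent.}
We have
\begin{equation}\label{eq:y}
\cJ(y,s)=\zeta+\cR y\;,\qquad(\cR y)_{k+1}=\int_0^1\bigl[D\Pi(x^\eps_k+ty_k)-A_k\bigr]\mathrm dt\;y_k\;.
\end{equation}
The linear operator $\cR$ defined by these matrices has norm $O(\delta)$ on $\ell^2_w$. Hence
\[
\|y-G\zeta\|_w+|s-\bar p\cdot\zeta|\le C\delta\|\zeta\|_w\;.
\]
By~\eqref{eq:pbounds}, $\sup_k|p^\eps_k-\bar p_k|/w_k\to0$. For small $\eps$, it follows that $|2Q-q(\zeta)|\le\omega(\delta)\|\zeta\|_w^2$, where $\omega(\delta)\to0$ as $\delta\to0$.

There are $M,a>0$ such that
\[
q(\zeta)-M(\bar p\cdot\zeta)^2\le(1-4a)|\zeta|_\Sigma^2\qquad\text{whenever }|\zeta|_\Sigma<\infty\;.
\]
Otherwise, take unit vectors violating this with $M\to\infty$ and $a\to0$. Since $q$ is compact, a weak limit would lie in $\cH$ and satisfy $q(\zeta)\ge1\ge|\zeta|_\Sigma^2$, contradicting INS(d).

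Split $\zeta=\zeta^{\rm in}+\zeta^{\rm out}$ according to $|k|\le K$ or $|k|>K$. Since $0<s\le C\delta$, we have $2\gamma_\eps s\ge s+Ms^2$. We apply the last display to $\zeta^{\rm in}$, and bound the cross terms by $C|\zeta^{\rm in}|_\Sigma\|\zeta^{\rm out}\|_w$. For small $\delta$, this gives on $E$
\begin{equation}\label{eq:dom}
2(Q-\gamma_\eps s)\le-s+(1-2a)|\zeta^{\rm in}|_\Sigma^2+C_1\|\zeta^{\rm out}\|_w^2\;,
\end{equation}
where $C_1$ depends neither on $K$ nor on $\delta$.

\medskip\noindent\emph{Step 3: the small kicks.}
Since $\kappa<1$, we have $\int_0^1|p+tu|^{-\kappa}\mathrm dt\le C\max\{|p|,|u|\}^{-\kappa}$. For bounded $p$ and $|u|\le1$, Lemma~\ref{lem:noise}(iii) thus gives
\[
L_\eps(p+u)-L_\eps(p)-u\cdot\nabla L_\eps(p)\le C|u|^2\max\{|p|,|u|\}^{-\kappa}\;.
\]
Under $\tilde\PP$, the mean of $\zeta_k$ is $b_k$, and $\|b\|_\infty\to0$ by Lemma~\ref{lem:noise}(i). For $0<t\le1$, Chernoff's bound yields
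\begin{equation}\label{eq:cher}
\tilde\PP\{|\zeta_k-b_k|>t\}\le2d\,\min\bigl\{\e^{-c|p^\eps_k|^\kappa t^2/\eps},\ \e^{-c(t)/\eps}\bigr\}\;,
\end{equation}
where $c$ and $c(t)>0$ do not depend on $k$.

Let $E^{\rm out}$ be the event that the conditions on the kicks with $|k|>K$ in~\eqref{eq:E} hold. The second bound in~\eqref{eq:cher} and $\eps\log T\to0$ show that $\tilde\PP(E^{\rm out})\to1$. By~\eqref{eq:pbounds}, we can fix $K$ so large that $2C_1w_k\le\frac c2|p^\eps_k|^\kappa$ for $|k|>K$. Integrating the first bound in~\eqref{eq:cher}, and using independence and $\|b\|_w^2=o(\eps)$, we obtain
\begin{equation}\label{eq:UI}
\tilde\EE\bigl[\e^{C_1\|\zeta^{\rm out}\|_w^2/\eps}\one_{E^{\rm out}}\bigr]\le\e^{o(1)}\prod_{|k|>K}\bigl(1+Cw_k|p^\eps_k|^{-\kappa}\bigr)\le C\;.
\end{equation}

Put $Z=\zeta/\sqrt\eps$. By Lemma~\ref{lem:noise}(ii), each $Z_k$ converges in law to $\mathcal N(0,\Sigma_k)$. By Lemma~\ref{lem:noise}(iii) and~\eqref{eq:pbounds},
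\[
\sum_{|k|>n}w_k\tilde\EE|Z_k|^2\le C\varrho^n+o(1)\;.
\]
Hence $Z^{\rm out}$ converges in law in $\ell^2_w$. By Skorokhod's representation, we may assume that it converges almost surely.

\medskip\noindent\emph{Step 4: the limit.}
Take $\delta$ so small that the density bound of Lemma~\ref{lem:noise}(ii) applies on $E$ to all $Z_k$ with $|k|\le K$. We write the expectation over these variables as an integral.

Decompose $\zeta_0=\zeta_0^\perp+tv$, with $\bar p_0\cdot\zeta_0^\perp=0$. Let $\zeta'=\sqrt\eps Z'$ be the sequence obtained by setting $t=0$, and let $s'=s(\eta^\eps+\zeta')$. Then $y$ and $Q$ depend only on $\zeta'$, while $s=s'+t$. We replace the variable $t/\sqrt\eps$ by $u=s/\eps>0$. The Jacobian is $\sqrt\eps$, and
\[
Z_0=Z_0^\perp+(\sqrt\eps\,u-s'/\sqrt\eps)\,v\;.
\]
By~\eqref{eq:dom}, the integrand in~\eqref{eq:tilt}, including the densities, is at most
\[
C\e^{-u/2}\,\e^{-c|Z'^{\,\rm in}|^2}\,\e^{C_1\|Z^{\rm out}\|_w^2/2}\,\one_{E^{\rm out}}\;.
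\]
The factor involving $Z^{\rm out}$ is bounded in $L^2(\tilde\PP)$ by~\eqref{eq:UI}. We may therefore pass to the limit under the integral.

Fix $u>0$ and $Z'^{\,\rm in}$. Then $Z'$ converges in $\ell^2_w$, and we denote its limit by the same letter. Equation~\eqref{eq:y} also holds for $(y,s',\zeta')$. Each matrix in $\cR$ tends to $0$, so $\cR\to0$ strongly, and its norm stays small. Thus $y/\sqrt\eps\to GZ'$ in $\ell^2_w$, and $s'/\sqrt\eps\to\bar p\cdot Z'$. It follows that $Q/\eps\to q(Z')/2$, and that $Z$ converges to
\[
Z'-(\bar p\cdot Z')v\one_{k=0}\;.
\]
This vector lies in the hyperplane $\{\bar p\cdot Z=0\}$, and has the same image under $G$ as $Z'$. Finally, $\one_E\to1$ in probability by Lemma~\ref{lem:tube}(iii), because $|\log(\eps u)|=o(T)$.

Now let the $Z_k$ be independent with laws $\mathcal N(0,\Sigma_k)$, and let $f$ be the density of $\bar p\cdot Z$. We have shown that
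\[
\frac1{\sqrt\eps}\,\tilde\EE\bigl[\e^{(Q-\gamma_\eps s)/\eps}\one_E\bigr]\to f(0)\,\EE\bigl[\e^{q(Z)/2}\bigm|\bar p\cdot Z=0\bigr]\int_0^\infty\e^{-u}\,\mathrm du\;.
\]
The conditional law is the centred Gaussian measure with Cameron--Martin space $\cH$, so the conditional expectation equals $\cD^{-1/2}$. By homogeneity,
\[
\bar p_k\cdot\Sigma_k\bar p_k=\beta(\beta-1)L_0(\bar p_k)=\beta h_0(\bar\eta_k)\;.
\]
Hence $f(0)=(2\pi\beta H)^{-1/2}$, and~\eqref{eq:one} follows.
\end{proof}

\subsection{From one passage to the rate}

Write $r=r_{ij}(\sigma)=\e^{-(H+o(1))/\eps}$. We start with rough estimates, all uniform in $x\in B_i$. By the large-deviation principle, any $n$ consecutive kicks satisfy
\begin{equation}\label{eq:union}
\PP\{I_R\ge t\}\le n^R\e^{-(t-o(1))/\eps}\;.
\end{equation}
Leaving a fixed trapping neighbourhood of $\xs_i$ requires a kick of size bounded below. So there is $c_1>0$, independent of $\delta_0$, such that
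\begin{equation}\label{eq:Etau}
\EE^x[\tau]\ge\e^{c_1/\eps}\;.
\end{equation}

Fix a small $\delta$ as in Proposition~\ref{prop:one}, with $\cB(\xs_i,2\delta)\subset B_i$. Let $\delta'$ be much smaller than $\delta$, and let $R,c$ be given by~\eqref{eq:local} for $\delta'$. Let $U=\bigcup_l\cB(\xs_l,\rho)\subset\cM$. We take $\rho$ so small that $h_0\le c/2$ on $\cB(0,\rho)$, and that paths starting in $\cB(\xs_i,\rho)$ with kicks smaller than $\rho$ remain in $\cB(\xs_i,\delta)$.

There is an integer $\ell=\ell(\eps)\ge\eps^{-1}$, with $\eps\log\ell\to0$, such that
\begin{equation}\label{eq:ell}
\sup_{x\in\R^d}\PP^x\{X_1,\dots,X_\ell\notin U\}\le\e^{-1/\eps^2}\;.
\end{equation}
Indeed, DET excludes heteroclinic cycles. Following unstable manifolds, one can thus join any point to a sink by a path of arbitrarily small action. By compactness, for each $c'>0$ the chain reaches $U$ in a bounded number of steps with probability at least $\e^{-c'/\eps}$, from any starting point. The Markov property and a diagonal argument give~\eqref{eq:ell}.

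Let $\mathcal N$ be the number of times $n<\tau$ with $|X_n-\xs_i|\le\delta$. For $n\ge\ell$, the choice of $\rho$ gives
\[
\PP^x\{\tau>n,\ |X_n-\xs_i|>\delta\}\le\PP^x\{\tau>n-\ell\}\bigl[\e^{-1/\eps^2}+\ell\,\PP\{|\sigma\xi|\ge\rho\}\bigr]\;.
\]
Summing over $n$ and using~\eqref{eq:Etau}, we find
\begin{equation}\label{eq:occ}
\EE^x[\mathcal N]\sim\EE^x[\tau]\;.
\end{equation}

\begin{proof}[Proof of~\eqref{eq:main1}]
Take $T=2\ell$. For $m\ge T$, let $E_m$ be the event that $\tau>m-T$, that $|X_{m-T}-\xs_i|\le\delta$, and that the event~\eqref{eq:E} shifted by $m$ occurs. By Lemma~\ref{lem:tube}, on $E_m$ we have $X_\tau\in B_j$ and $m<\tau\le m+T$.

These events are disjoint. Suppose that $E_m$ and $E_{m'}$ occur, with $m<m'$. Then $m'<m+T$, so the kick at time $m'+k_0$ is $\delta$-close to both $\bar\eta_{k_0}$ and $\bar\eta_{k_0+m'-m}$. For small $\delta$, this contradicts the definition of $k_0$. Proposition~\ref{prop:one}, the Markov property and~\eqref{eq:occ} therefore give
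\[
\PP^x\Bigl(\bigcup_mE_m\Bigr)\sim r\,\EE^x[\mathcal N]\sim r\,\EE^x[\tau]\;.
\]

It remains to show that the rest of $\{X_\tau\in B_j\}$ has probability $o(r\EE^x[\tau])$. For small $\delta_0$, Lemma~\ref{lem:IR} and~\eqref{eq:union} give
\[
\PP^x\{\tau<5\ell,\ X_\tau\in B_j\}\le\e^{-(H-c_1/2)/\eps}\;,
\]
which is negligible by~\eqref{eq:Etau}.

Call a time $n$ \emph{good} if the kicks in $(n,n+10\ell]$ satisfy $I_R\le H+c/2$, and any $\ell$ consecutive times in this interval contain a visit to $U$. Given the past, $n$ fails to be good with probability $o(r)$, by~\eqref{eq:union} and~\eqref{eq:ell}. Hence all $n<\tau$ are good, except with probability $o(r\EE^x[\tau])$.

Assume now that $X_\tau\in B_j$, that $\tau\ge5\ell$, and that $\tau-5\ell$ is good. Choose $n\in(\tau-5\ell,\tau-4\ell]$ with $X_n\in U$. Since $n<\tau$, we have $X_n\in\cB(\xs_i,\rho)$. The extension of $(X_n,\dots,X_{\tau+5\ell})$ thus satisfies $I_R\le H+c$. By~\eqref{eq:local}, its kicks are $\delta'$-close to $\bar\eta$ shifted by some $m$.

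By Lemma~\ref{lem:tube}, we have $m<\tau$, and $U$ is not visited during $[m,\tau)$. So $m>\tau-\ell$, and $[m-T,m+T]\subset[n,\tau+5\ell]$. The same lemma gives $|X_{m-T}-\xs_i|\le C\delta'+o(1)\le\delta$ and $X_{m+T}\in B_j$. Thus $E_m$ occurs.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main2}]
Under $\PP^{\mathring\pi}$, let $\mathring\lambda$ and $P^\star$ be the probabilities that the first step of the trace process lands in $B_i$ and in $B_j$, respectively. By quasistationarity, the number of visits to $B_i$ before $\tau$ has mean $1/(1-\mathring\lambda)$, and
\[
\PP^{\mathring\pi}\{X_\tau\in B_j\}=P^\star/(1-\mathring\lambda)\;.
\]
This number of visits lies between $\mathcal N$ and $\tau$. Hence~\eqref{eq:occ} and~\eqref{eq:main1} give $P^\star\sim r$, while~\eqref{eq:Etau} gives $1-\mathring\lambda\le2\e^{-c_1/\eps}$.

Let $\theta_0$ be small. The probability that the trace process leaves $B_i$ within $m$ steps, by a jump to $B_j$, is $\sum_{k<m}\mathring\lambda^kP^\star\sim mr$. It then stays in $B_j$ for $m$ steps with probability tending to $1$.

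Any other way of being in $B_j$ at step $m$ passes first through some $B_l$ with $l\ne i,j$. By~\eqref{eq:local} and Lemma~\ref{lem:tube}, almost optimal paths from $\xs_i$ to $\xs_j$ avoid $\xs_l$. So $H(i,l)+H(l,j)\ge H+2c_2$ for some $c_2>0$ and all such $l$. For small $\delta_0$, Lemma~\ref{lem:IR} provides an $R'$ such that all these sample paths satisfy $I_{R'}\ge H+c_2$. By~\eqref{eq:union} and~\eqref{eq:ell}, their probability is at most
\[
(m\ell)^{R'}\e^{-(H+c_2-o(1))/\eps}+m\e^{-1/\eps^2}=o(r)\;,
\]
provided that $\theta_0<c_2/R'$.
\end{proof}

\appendix

\section{Other proofs for Section~\ref{sec:setup}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Put $h_\eps(\eta)=\eps h(\eta/\sigma)$. Outside a ball of radius $O(\sigma)$, the vector $\sigma\xi$ has density $\sigma^{-d}\e^{-h_\eps/\eps}$. We have $h_\eps\to h_0$ in $C^2_{\rm loc}(\R^d\setminus\{0\})$, and $\eps\log\sigma\to0$. Potter's bounds~\cite[Thm.~1.5.6]{BGT} give $h_\eps(\eta)\ge c|\eta|^{\alpha'}$ for $|\eta|\ge1$, with some $\alpha'>1$.

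Let $p^\eps\to p\ne0$. The function $p\cdot\eta-h_0(\eta)$ has a unique maximiser $\nabla L_0(p)\ne0$. There its value is $L_0(p)>0$, and its Hessian is $-\Sigma^{-1}$. The ball $|\eta|\le\rho$ contributes at most $\e^{|p^\eps|\rho/\eps}$ to $\EE[\e^{p^\eps\cdot\sigma\xi/\eps}]$, which is negligible for small $\rho$. Hence $L_\eps(p^\eps)\to L_0(p)$, and the mass and moments of the tilted law outside any neighbourhood of $\nabla L_0(p)$ are exponentially small.

In a small neighbourhood, $p^\eps\cdot\eta-h_\eps(\eta)$ has a unique maximiser $\eta_\eps\to\nabla L_0(p)$, and its Hessian is at most $-(1-a/2)\Sigma^{-1}$. Taylor's formula and dominated convergence give the assertions of (ii) for $(\eta-\eta_\eps)/\sqrt\eps$, with $a/2$ in place of $a$. They also give the convergence of its first two moments. Thus $\nabla L_\eps(p^\eps)=\eta_\eps+o(\sqrt\eps)$, which proves (ii), and $\nabla^2L_\eps(p^\eps)\to\Sigma$.

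Convex functions converging pointwise to a $C^1$ function converge in $C^1_{\rm loc}$. This applies to $L_\eps$, and to $L_\eps^*$ because $L_0$ is superlinear. The G\"artner--Ellis theorem completes the proof of (i).

For (iii), let $m(t)=\max_{|\theta|=t}\|\nabla^2\Lambda(\theta)\|$. This function is continuous and positive on $[0,\infty)$. For each $a>0$, we have just shown that
\[
\max_{|p|=a}\|\nabla^2L_\eps(p)\|=\frac{\sigma^2}\eps\,m\Bigl(\frac{a\sigma}\eps\Bigr)\to c\,a^{\beta-2}\;.
\]
As $\sigma/\eps$ is continuous in $\sigma$ and tends to infinity, $m$ is regularly varying of index $\beta-2>-\kappa$. Potter's bounds give $m(at)/m(t)\le Ca^{-\kappa}$ for bounded $a$ and $t,at\ge t_0$. If $at<t_0\le t$, then $m(at)/m(t)\le Ct^\kappa\le Ca^{-\kappa}$ as well. Taking $t=\sigma/\eps$ proves (iii).
\end{proof}

\section{Proofs for Section~\ref{sec:appl}}\label{app:B}

\subsection{Proof of Corollary~\ref{cor:weibull}}

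Here $\eps=\sigma^\alpha$ and $L_\eps(p)=L_0(p)+\eps\psi(\sigma^{1-\alpha}p)$. Laplace's method, applied to the mass and to the mean of the tilted law, gives as $|\theta|\to\infty$
\begin{equation}\label{eq:psi}
\psi(\theta)=\log\Bigl[A(2\pi)^{d/2}|\nabla L_0(\theta)|^b\sqrt{\det\nabla^2L_0(\theta)}\Bigr]+O(|\theta|^{-\beta})\;,\qquad\nabla\psi(\theta)=O(|\theta|^{-1})\;.
\end{equation}
The logarithm equals $\nu\log|\theta|$ plus a smooth function of $\theta/|\theta|$, where $\nu=b(\beta-1)+d(\beta-2)/2$. Near the origin, $\psi$ is $C^1$, and $\psi(0)=0$.

We apply Proposition~\ref{prop:one} to the constant family $(\bar x,\bar p)$. Its defects are $b_k=\sigma\nabla\psi(\sigma^{1-\alpha}\bar p_k)$. Since $|\nabla\psi(\theta)|^2\le C|\theta|^{-\kappa}$, we have
\[
|b_k|^2/\eps\le C\sigma^{(\alpha-1)(\beta-2+\kappa)}|\bar p_k|^{-\kappa}\;.
\]
The exponent of $\sigma$ is positive, so the hypothesis of the proposition holds by~\eqref{eq:pbounds}. Moreover, $W_\eps=H-\eps\sum_k\psi(\sigma^{1-\alpha}\bar p_k)$. The left-hand side of~\eqref{eq:one} does not depend on the family, and~\eqref{eq:weib} follows.

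Put $u=(\alpha-1)|\log\sigma|$, $\ell_-=|\log\bar\lambda|$ and $\ell_+=\log\mu$. We have $\psi(\theta)=\nu\log_+|\theta|+O(\min\{1,|\theta|\})$, and $k^{-1}\log|\bar p_{\pm k}|\to-\ell_\pm$. The two halves of the sum are thus $\nu u^2/(2\ell_\pm)+o(u^2)$. Since $\nu(\alpha-1)=b+d(2-\alpha)/2$, this gives the value of $\chi$.

The kicks $\bar\eta_k$ decay exponentially. By hyperbolicity, $\bar x_k$ and $A_k$ converge exponentially fast. Under the last hypothesis of the corollary, variation of constants in~\eqref{eq:adj} therefore gives $\bar p_{\pm k}=\e^{-k\ell_\pm}(a_\pm+O(\varrho^k))$, with $a_\pm\ne0$ and $\varrho<1$. By~\eqref{eq:psi}, the difference
\[
\psi(\e^u\bar p_{\pm k})-\psi(\e^{u-k\ell_\pm}a_\pm)
\]
is $O(\varrho^k)$ uniformly in $u$, and has a limit as $u\to\infty$. So each half of the sum differs from $G_\pm(u)=\sum_{k\ge0}\psi(\e^{u-k\ell_\pm}a_\pm)$ by a constant plus $o(1)$. Now
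\[
G_\pm(u)-G_\pm(u-\ell_\pm)=\psi(\e^ua_\pm)=\nu u+c_\pm+O(\e^{-\beta u})\;.
\]
Hence $G_\pm$ is the sum of a quadratic polynomial, a continuous $\ell_\pm$-periodic function, and a term $o(1)$. This proves~\eqref{eq:per}.\qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Corollary~\ref{cor:weibull} shows that (ii) implies (i). Assume (i), fix a unit vector $e$, and put $\Lambda_e(t)=\Lambda(te)$. It is enough to show that $e\cdot\xi$ is Gaussian.

\medskip\noindent\emph{Step 1: test maps.}
For $\lambda\in(0,1)$, let $f_0(u)=\max\{\lambda u,\,1+(u-1)/\lambda\}$. This function has a corner at $u_c=1/(1+\lambda)$. Take a bounded smooth $f$ with $f'>0$, whose fixed points are $0$, $1$ and a sink beyond $1$. In a neighbourhood of $[0,1]$, we require that $|f-f_0|\le C\rho$, and that $f(u)=f_0(u)$ for $|u-u_c|\ge\rho$. Let $\Pi$ act as $f$ on $\R e$. On $e^\perp$, let it act as a bounded smooth map fixing $0$, with invertible derivative and Lipschitz constant smaller than $\lambda$. Then DET holds. We claim that, for small $\rho$, INS holds for the transition out of $0$.

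By~\eqref{eq:adj}, the momenta of an instanton are multiples of $e$ of constant sign, which has to be positive. The projection $u_k=e\cdot x_k$ goes from $0$ to $1$, determines $x$, and minimises $\sum_k\omega_k^\alpha$, where $\omega_k=u_k-f(u_{k-1})>0$. It is strictly increasing. Indeed, if $u_{k+1}\le u_k$, deleting that step and keeping the later kicks gives a cheaper path lying above the original one.

Shift time so that $u_{-1}<u_c\le u_0$. Summing the two affine recursions gives
\[
\sum_k\lambda^{|k|}\omega_k=1+O(\rho)\;,
\]
with no error term if all $|u_k-u_c|\ge\rho$. Under the exact constraint, the unique minimiser of $\sum_k\omega_k^\alpha$ is proportional to $\lambda^{(\beta-1)|k|}$. It corresponds to
\[
u_{-1}=\frac{\lambda^{\beta-1}}{1+\lambda^\beta}<u_c<\frac1{1+\lambda^\beta}=u_0\;,
\]
so it defines a path of $f$ when $\rho$ is small. By uniform convexity of $\ell^\alpha$, all instantons converge to this path as $\rho\to0$. For small $\rho$ they thus avoid the smoothed corner, satisfy the exact constraint, and coincide with it. Since $\bar\lambda=\lambda$ and $q=0$, the claim follows.

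For small $\sigma$, the path of Proposition~\ref{prop:inst} also avoids the corner. Hence $p^\eps_k=\lambda^{|k|}p^\eps_0\in\R e$, and $\sum_k\lambda^{|k|}e\cdot\eta^\eps_k=1$. This means that
\[
S_\sigma=\Psi_\lambda^*(1/\sigma)\;,\qquad\text{where}\quad\Psi_\lambda(t)=\sum_{k\in\Z}\Lambda_e(\lambda^{|k|}t)\;.
\]

\medskip\noindent\emph{Step 2: behaviour of $\Lambda_e$ at infinity.}
By (i) and~\eqref{eq:r}, $\Psi_\lambda^*(t)=H't^a+b'\log t+c'+o(1)$ as $t\to\infty$. Here $a=\alpha$, because $S_\sigma\sim Hg(1/\sigma)$. Taking Legendre transforms gives
\begin{equation}\label{eq:Psi}
\Psi_\lambda(t)=A_\lambda t^\beta+B_\lambda\log t+C_\lambda+o(1)\;.
\end{equation}
Put $\Delta_\lambda(t)=\Psi_\lambda(t)-\Psi_\lambda(\lambda t)=\Lambda_e(t)+\Lambda_e(\lambda t)$. Then
\[
2\Lambda_e(t)=\Delta_\lambda(t)-\Delta_\lambda(\lambda t)+\Delta_{\lambda^2}(t)\;,
\]
so that $\Lambda_e(t)=At^\beta+C+o(1)$ for some real $A$ and $C$. The function $\phi(u)=\Lambda_e(\e^u)-A\e^{\beta u}$ is therefore bounded, and is $O(\e^u)$ as $u\to-\infty$.

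\medskip\noindent\emph{Step 3: $\phi$ vanishes.}
For $\ell>0$, let $G(u)=\sum_{k\ge1}\phi(u-k\ell)$. This function is $O(u)$ at $+\infty$. So~\eqref{eq:Psi}, with $\lambda=\e^{-\ell}$, gives $G(u)=B'u+C'+o(1)$. In the strip $0<\operatorname{Re}s<1$, the two-sided Laplace transforms of $\phi$ and $G$ are holomorphic, and
\[
\hat\phi(s)=(\e^{s\ell}-1)\,\hat G(s)\;.
\]
Let $s\to2\pi\mathrm i/\ell$ non-tangentially. The expansion of $G$ gives $\hat G(s)=O(1)+o(1/\operatorname{Re}s)$, whereas $\e^{s\ell}-1=O(\operatorname{Re}s)$. Hence $\hat\phi(s)\to0$.

This holds for every $\ell>0$. By the Luzin--Privalov theorem~\cite{Koo}, a holomorphic function with non-tangential limit $0$ on a boundary set of positive measure vanishes identically. Thus $\phi=0$, that is, $\Lambda_e(t)=At^\beta$ for $t>0$. Since $\Lambda_e$ is analytic on $\R$ and $\Lambda_e''(0)>0$, we conclude that $\beta=2$ and that $\Lambda_e(t)=At^2$ on $\R$.\qed

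\subsection{Proof of Proposition~\ref{prop:dense}}

All instantons end at $z$, have action $H$, and satisfy INS(a)--(c). In this situation, the convergence in Lemma~\ref{lem:compact} is uniform for paths ending at $z$. Indeed, a path with small kicks cannot leave a small neighbourhood of $\xs_i$. By DET, it cannot leave a small neighbourhood of $z$ either, if it starts very close to $z$ and ends there. In particular, the set of instantons is compact up to shifts.

Two instantons with a common point can be spliced there. By~\eqref{eq:adj} and the invertibility of $D\Pi$, they have the same outgoing momentum at that point. As $\Pi$ is injective, they coincide up to a shift. The outgoing momentum is thus a nonvanishing function $P$ on the union $\Gamma\subset\R^d\setminus F$ of all instantons.

Select one instanton $\bar x$. Let $K\subset\R^d\setminus F$ be a compact set whose interior meets every instanton, and contains two consecutive points of $\bar x$. By compactness of the set of instantons, $\Gamma\cap K$ is compact and $P$ is continuous on it. Choose a smooth vector field $u$ with $P\cdot u>0$ on $\Gamma\cap K$. Let $\varphi\ge0$ be smooth and supported in $K$. We take it positive on $\operatorname{int}K$ except at the points $\bar x_k$, where it vanishes and has positive definite Hessian. Put $Y=\varphi u$.

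For small $t$, the map $\Pi_t=\Pi-tY$ has invertible derivative. It satisfies DET with the same fixed points and connections, by hyperbolicity and upper semicontinuity of the chain recurrent set. The action $I_t$ for $\Pi_t$ satisfies $I_t(\bar x)=H$.

Let $x$ be an instanton of $\Pi_t$. Then $I_R(x)\le H+CRt$, so $x$ is uniformly close to an instanton of $\Pi$. The convexity of $h_0$ now gives
\[
H\ge I_t(x)\ge I(x)+ct\sum_k\varphi(x_k)\;.
\]
So $x$ is an instanton of $\Pi$ on which $\varphi$ vanishes. It meets $\bar x$, and therefore is a shift of $\bar x$.

It remains to check (d). The construction~\eqref{eq:lin} and the identity~\eqref{eq:ident} only use (a)--(c). For finitely supported $\zeta\in\cH$, they show that the path $\hat x(\bar\eta+a\zeta)$ has action $H+\frac{a^2}2(|\zeta|^2_\Sigma-q(\zeta))+o(a^2)$. Hence the second variation for $\Pi$ is nonnegative on $\cH$. The one for $\Pi_t$ exceeds it by
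\[
t\sum_k\bigl(\bar p_{k+1}\cdot u(\bar x_k)\bigr)\,\nabla^2\varphi(\bar x_k)(y_k,y_k)\ge0\;.
\]
Suppose that the second variation for $\Pi_t$ vanishes at $\zeta$. Then $y$ vanishes at two consecutive times, and $\zeta$ is in the kernel of the second variation for $\Pi$. Testing against finitely supported variations of the path yields
\[
\Sigma_k^{-1}\zeta_k=A_k^\tr\Sigma_{k+1}^{-1}\zeta_{k+1}+\nabla^2(\bar p_{k+1}\cdot\Pi)(\bar x_k)\,y_k\;,\qquad\zeta_k=y_k-A_{k-1}y_{k-1}\;.
\]
This is a three-term recursion for $y$ whose extreme coefficients are invertible. Hence $y=0$ and $\zeta=0$.\qed

{\small
\begin{thebibliography}{99}
\bibitem{BRa} R.~R. Bahadur and R.~Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. 31 (1960).
\bibitem{BKR} A.~A. Balkema, C.~Kl\"uppelberg and S.~I. Resnick, \emph{Densities with Gaussian tails}, Proc. London Math. Soc. 66 (1993).
\bibitem{BB} M.~Baudel and N.~Berglund, \emph{Spectral theory for random Poincar\'e maps}, SIAM J. Math. Anal. 49 (2017).
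\bibitem{BS} A.~Baule and P.~Sollich, \emph{Exponential increase of transition rates in metastable systems driven by non-Gaussian noise}, arXiv:1501.00374.
\bibitem{Ber} N.~Berglund, \emph{Reducing metastable continuous-space Markov chains to Markov chains on a finite set}, Ann. Inst. Henri Poincar\'e Probab. Stat. (accepted 2024).
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.
\bibitem{BR} F.~Bouchet and J.~Reygner, \emph{Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes}, Ann. Henri Poincar\'e 17 (2016).
\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein, \emph{Metastability in reversible diffusion processes I}, J. Eur. Math. Soc. 6 (2004).
\bibitem{Bre} K.~Breitung, \emph{Asymptotic approximations for multinormal integrals}, J. Eng. Mech. 110 (1984).
\bibitem{DG} J.~Demaeyer and P.~Gaspard, \emph{Trace formula for activated escape in noisy maps}, arXiv:1307.3461.
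\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random perturbations of dynamical systems}, 3rd ed., Springer, 2012.
\bibitem{Kif} Y.~Kifer, \emph{A discrete-time version of the Wentzell--Freidlin theory}, Ann. Probab. 18 (1990), 1676--1692.
\bibitem{KL} C.~Kl\"uppelberg and A.~Lindner, \emph{Extreme value theory for moving average processes with light-tailed innovations}, Bernoulli 11 (2005).
\bibitem{Koo} P.~Koosis, \emph{Introduction to $H_p$ spaces}, 2nd ed., Cambridge University Press, 1998.
\bibitem{LMS} C.~Landim, M.~Mariani and I.~Seo, \emph{Dirichlet's and Thomson's principles for non-selfadjoint elliptic operators with application to non-reversible metastable diffusion processes}, Arch. Ration. Mech. Anal. 231 (2019).
\bibitem{LS} J.~Lee and I.~Seo, \emph{Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring--Kramers formula}, Probab. Theory Related Fields 182 (2022).
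\bibitem{Lin} X.-B. Lin, \emph{Using Melnikov's method to solve Silnikov's problems}, Proc. Roy. Soc. Edinburgh Sect. A 116 (1990).
\bibitem{MV} D.~Marcondes and S.~Vaienti, \emph{Metastability of random maps: a resolvent approach}, arXiv:2602.12400.
\bibitem{Nec} B.~Nectoux, \emph{The Eyring--Kramers formula for non-Gibbsian diffusions in a double-well potential}, arXiv:2612.22087.
\bibitem{PS} J.~Pan and T.~Schorlepp, \emph{Computing rare events in L\'evy-driven systems via optimal control}, arXiv:2611.19481.
\bibitem{Pit} M.~Pituk, \emph{More on Poincar\'e's and Perron's theorems for difference equations}, J. Difference Equ. Appl. 8 (2002).
\bibitem{RL} P.~Reimann and E.~Lootens, \emph{Escape rates for noisy maps with anomalous prefactors}, Europhys. Lett. 34 (1996), 1--6.
\bibitem{RT} P.~Reimann and P.~Talkner, \emph{Escape rates for noisy maps}, Phys. Rev. E 51 (1995), 4105--4113.
\bibitem{Roo} H.~Rootz\'en, \emph{A ratio limit theorem for the tails of weighted sums}, Ann. Probab. 15 (1987).
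\bibitem{STGS} T.~Schorlepp, S.~Tong, T.~Grafke and G.~Stadler, \emph{Scalable methods for computing sharp extreme event probabilities in infinite-dimensional stochastic systems}, Stat. Comput. 33 (2023).
\end{thebibliography}}

\end{document}
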